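# Product rigidity of maximal entropy measures for skew products: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a skew product over a mixing Anosov diffeomorphism, driven by an $\mathbb R^k$-action that has an ergodic smooth measure of maximal entropy $m$. Dong and Qiao state that, for a nondegenerate cocycle and an accessible action, $F$ has finitely many ergodic measures of maximal entropy, all of the form $\mu\times m$. We show that this is false as stated, already for a $C^\infty$ flow on a 4-manifold. We prove the full conclusion when accessibility is replaced by uniqueness of $m$, which covers their homogeneous applications. We also describe the maximizing measures when neither hypothesis holds. The proof rests on Yomdin's lemma and one application of the chain rule for entropy.

## 1. Introduction and main results

A mixing Anosov diffeomorphism has exactly one measure of maximal entropy (MME). A skew product over it can have several, because different base measures can compete and because one base measure can have several maximizing lifts. For fibers driven by an abelian action, we show that a single entropy inequality controls both effects.

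Let $X$ and $Y$ be closed manifolds, $f$ a diffeomorphism of $X$, $\rho$ an $\mathbb R^k$-action on $Y$, and $\tau\colon X\to\mathbb R^k$ a cocycle. Set
$$F(x,y)=(f(x),\rho_{\tau(x)}y),\qquad \pi(x,y)=x,\qquad H(t)=h_{\rm top}(\rho_t),\qquad \mu(\tau)=\int\tau\,d\mu .$$

### 1.1. Main theorems

Our standing assumptions, together denoted (S), are the following.

- **(S1)** $f$ is a topologically mixing $C^{1+\beta}$ Anosov diffeomorphism.
- **(S2)** $\rho$ is a locally free $C^{1+\beta}$ action, each $\rho_t$ is $C^\infty$, and $H\not\equiv0$. There is a smooth invariant probability measure $m$ that is ergodic for the action and is an MME of every $\rho_t$.
- **(S3)** $\tau$ is Hölder, and $D\cdot\tau$ is not cohomologous to a constant for any $D\in\mathbb R^k\setminus\{0\}$.

We consider two further conditions.

- **(Acc)** Every $\rho_s$ with $H(s)>0$ is accessible: any two points are joined by a finite chain of paths in stable or unstable leaves.
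- **(U)** Every $\rho_s$ with $H(s)>0$ has $m$ as its only MME.

The hypotheses of [DQ26, Theorem 1.1] are (S) and (Acc), with $\tau$ of class $C^{1+\beta}$. That theorem also allows $Y$ to be a hyperbolic set for $\rho_t$ instead of $\rho_t$ being $C^\infty$. This alternative never occurs, since $\rho_t$ preserves the nowhere vanishing generators of the action.

Under (U) we obtain the conclusion of that theorem, with the bound given there.

**Theorem 1.1 (Finiteness and product rigidity).** *Assume (S) and (U). Then the number $N(F)$ of ergodic MMEs of $F$ satisfies*
$$1\le N(F)\le 2\sum_{j=0}^{k-1}\binom{\dim Y-k-1}{j}. \tag{1}$$
*Each of them equals $\mu\times m$, where $\mu$ is the equilibrium state of a Hölder potential for $f$.*

We do not prove the original statement, with (Acc) in place of (U), because it is false.

**Theorem 1.2 (Counterexample).** *There is a $C^\infty$ flow $\rho$ on a closed 4-manifold that satisfies (S2) and (Acc) and has the following property. For every $f$ and $\tau$ satisfying (S1) and (S3), some ergodic MME of $F$ is not of the form $\mu\times m$.*

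In this example every $\rho_t$ with $t\ne0$ is partially hyperbolic and accessible through its strong foliations. So it does not matter whether "leaves" means strong leaves or larger stable and unstable manifolds. The example refutes the product conclusion. We do not decide whether (S) and (Acc) imply finiteness alone.

For homogeneous fibers the original hypothesis is sufficient.

**Corollary 1.3.** *Assume (S), and let $\rho$ act by left translations on $G/\Gamma$, where $\Gamma$ is a cocompact lattice in a Lie group $G$. Then (Acc) implies (U). In particular, the finiteness and product assertions of [DQ26, Theorems 1.2 and 1.6] hold.*

### 1.2. The structure of maximizing measures

Let $\mathcal P$ be the set of $f$-invariant probability measures that maximize
$$\mathcal E(\mu)=h_\mu(f)+H(\mu(\tau)).$$
Let $\mathcal N(\mu)$ be the set of $\rho$-invariant probability measures that are MMEs of $\rho_{\mu(\tau)}$. It contains $m$. The maps $R_t(x,y)=(x,\rho_ty)$ commute with $F$. We write $R_t\zeta$ and $\rho_t\nu$ for push-forwards of measures.

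**Theorem 1.4.** *Assume only (S).*

*(a) The set $\mathcal P$ is nonempty and its cardinality obeys the upper bound in (1). Each $\mu\in\mathcal P$ is the equilibrium state of a Hölder potential and satisfies $H(\mu(\tau))>0$.*

*(b) If $\mu\in\mathcal P$ and $\nu\in\mathcal N(\mu)$, then $\mu\times\nu$ is an MME of $F$.*

*(c) Let $\zeta$ be an ergodic MME of $F$. Then $\mu=\pi_*\zeta$ lies in $\mathcal P$. There is a closed cocompact subgroup $\Lambda\subset\mathbb R^k$ such that $R_t\zeta=\zeta$ for $t\in\Lambda$, and*
$$\int_{\mathbb R^k/\Lambda}R_t\zeta\,dt=\mu\times\nu\quad\text{for some }\nu\in\mathcal N(\mu),$$
*where $dt$ is Haar probability measure.*

**Remark 1.5.** This gives an exact criterion. Under (S), the conclusion of Theorem 1.1 holds if and only if, for every $\mu\in\mathcal P$, we have $\mathcal N(\mu)=\{m\}$ and $\mu\times m$ is ergodic. Necessity follows by taking ergodic components in (b). For sufficiency, (c) writes the ergodic measure $\mu\times m$ as an average of the invariant measures $R_t\zeta$, which forces $\zeta=\mu\times m$.

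### 1.3. Relation to previous work

The functional $\mathcal E$ and its reduction to finitely many linear potentials go back to Marcus and Newhouse [MN79] in rank one. In the present setting, Theorem 1.4(a), the two entropy formulas in Proposition 3.2, and the use of Yomdin theory at exponentially small scales come from [DQ26]. We prove what we need and use no result of that paper.

Dong and Qiao approach the lifts through a relative Ledrappier–Young theorem, and then propagate absolute continuity along accessibility paths. Their relative theorem requires the fiber entropy of $\zeta$ to equal the sum of the positive fiber exponents *of $\zeta$*. Maximality gives only the corresponding sum *for $m$*. The two sums are identified without justification at the start of [DQ26, §6].

Our proof of Theorem 1.4 uses no invariant manifolds in the fiber, no neutralized local entropy, no rotation theory and no local limit theorem. Rigidity comes from the equality case of the inequality that bounds the entropy. The principle that an entropy equality forces independence appears in Berg's work [Ber69] and in the invariance principle [Led86, AV10, TY19]. The splicing of pasts and futures in Section 5 is also familiar from [AV10].

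The counterexample is a flow version of the perturbation of Shub and Wilkinson [SW00]. For accessible diffeomorphisms with circle center leaves, it is known from [RRTU12] that an MME with nonzero center exponent is accompanied by another one. Our accessibility argument follows Brin's method [Bri75].

**Organization of the paper.** Section 2 constructs the partitions used in Section 3 to prove the entropy formulas. Sections 4 and 5 determine the projections and the lifts, and complete the proofs of Theorems 1.4 and 1.1. Section 6 proves Corollary 1.3 and Theorem 1.2.

## 2. Fine partitions

For $a\in\mathbb R^k$, an *$a$-path* is a sequence $(t_j)_{j\ge0}$ in $\mathbb R^k$ with $t_j/j\to a$.

**Definition 2.1.** A sequence $(\mathcal Z_n)$ of finite Borel partitions of $Y$ is *$a$-fine* if, for every $a$-path,
$$\max_{0\le j<n}\ \max_{Z\in\mathcal Z_n}\operatorname{diam}\rho_{t_j}Z\longrightarrow0\qquad(n\to\infty).$$

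We use the following standard form of Yomdin's lemma [Yom87, Gro87]; see also [BLY15, Lemma 3.3].

> For integers $r,d\ge1$ there is $C=C(r,d)$ with the following property. Let $T_1,\dots,T_N\colon(-2,2)^d\to\mathbb R^d$ be $C^r$ maps fixing $0$, whose derivatives of orders $1,\dots,r$ are bounded by $M\ge1$. Put $T^i=T_i\circ\dots\circ T_1$. Then the set $\{z: T^iz\in(-1,1)^d\text{ for }0\le i\le N\}$ is covered by the images of at most $(CM^{d/r})^{N+1}$ maps $\varphi\colon[0,1]^d\to\mathbb R^d$ for which every $T^i\circ\varphi$ is defined and $C$-Lipschitz.

**Lemma 2.2.** *For all $K,\gamma>0$ there is $\epsilon>0$ with the following property. Let $(t_j)$ be an $a$-path with $|t_{j+1}-t_j|\le K$. Let $\mathcal B_n$ be finite Borel partitions of $Y$ with $\operatorname{diam}\rho_{t_j}B\le\epsilon$ for all $B\in\mathcal B_n$ and $j<n$. Then one obtains an $a$-fine sequence by cutting each atom of $\mathcal B_n$ into at most $e^{\gamma n}$ pieces.*

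*Proof.* Let $d=\dim Y$, and choose $\lambda$ with $\operatorname{Lip}(\rho_t)\le e^{\lambda(1+|t|)}$ for all $t$. Choose $r$, and then an integer $L$, so large that
$$C(r,d)M^{d/r}\le e^{\gamma L/3},\qquad\text{where } M=2e^{\lambda(1+\sqrt k+KL)}.$$
Let $s_i\in\mathbb Z^k$ be a lattice point nearest to $t_{iL}$. The maps $\rho_{s_i-s_{i-1}}$ belong to a finite family of $C^\infty$ maps, depending only on $K$ and $L$, with Lipschitz constants at most $M/2$.

Fix $y\in B\in\mathcal B_n$ and read these maps in the charts $z\mapsto\exp_{\rho_{s_i}y}(\delta z)$. For $\delta$ small enough, independently of $y$, their derivatives up to order $r$ are bounded by $M$. Take $\epsilon=\frac12\delta e^{-\lambda(1+\sqrt k)}$. Then $\rho_{s_i}B$ lies in the unit cube of the $i$-th chart whenever $iL<n$. Yomdin's lemma covers $B$ by at most $e^{\gamma(n+L)/3}$ parametrized cubes.

Put $c=\gamma/(3d)$ and divide each cube into $\lceil e^{cn}\rceil^d$ equal subcubes. For large $n$ this cuts $B$ into at most $e^{\gamma n}$ Borel pieces $Z$, with $\operatorname{diam}\rho_{s_i}Z=O(e^{-cn})$ for $iL<n$. Any $a$-path $(t'_j)$ satisfies $\max_{j<n}|t'_j-s_{\lfloor j/L\rfloor}|=o(n)$. Hence $\operatorname{diam}\rho_{t'_j}Z\le e^{-cn+o(n)}$, uniformly in $Z$ and $j<n$. ∎

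## 3. Entropy formulas

We first pass to a symbolic base. The map $f$ is a Hölder, boundedly finite-to-one factor of a mixing two-sided subshift of finite type $(\Sigma,\sigma)$ [Bow70, Bow75]. The coding map and its product with $\mathrm{id}_Y$ preserve the entropy of every invariant measure, and every ergodic measure has an ergodic lift.

Condition (S3) also lifts. A Hölder function on $X$ whose lift is a coboundary has bounded Birkhoff sums. Its periodic sums therefore vanish, so it is a coboundary by Livšic's theorem.

It thus suffices to prove Theorem 1.4 over $(\Sigma,\sigma)$, and we keep the letters $F$ and $\tau$. Write
$$\tau_j=\sum_{0\le i<j}\tau\circ\sigma^i,\qquad y_j=\rho_{\tau_j(x)}y,\qquad x_{<j}=(x_i)_{i<j}.$$
We denote Shannon entropy by $\mathbb H$, and the conditional law of $y$ given $x$ under a measure $\zeta$ by $\zeta_x$.

The following inequality is the main step. It is valid over any subshift, including a one-point space.

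**Proposition 3.1.** *Suppose that $\tau(x)$ depends only on $x_{\le0}$. Let $\zeta$ be $F$-invariant with $\mu=\pi_*\zeta$ ergodic, and let $(\mathcal Z_n)$ be $\mu(\tau)$-fine. Then*
$$h_\zeta(F)\le\mathbb H_\zeta(x_0\mid x_{<0},y)+\liminf_{n\to\infty}\frac1n\mathbb H_\zeta(\mathcal Z_n). \tag{2}$$

*Proof.* Let $\xi$ be a finite partition of $Y$ whose boundaries are null for the $Y$-marginal of $\zeta$. Let $\xi_j$ be the atom containing $y_j$. We claim that
$$\delta_n:=\max_{0\le j<n}\mathbb H(\xi_j\mid x_{<j},\mathcal Z_n)\longrightarrow0 .$$

Mark a point in each atom of $\mathcal Z_n$, and let $z$ be the marked point in the atom of $y$. Since $x_{<j}$ determines $\tau_j(x)$, we can guess that $\xi_j$ is the atom containing $\rho_{\tau_j(x)}z$. This point lies within
$$r_n(x)=\max_{0\le i<n}\max_{Z\in\mathcal Z_n}\operatorname{diam}\rho_{\tau_i(x)}Z$$
of $y_j$. By Birkhoff's theorem and fineness, $r_n\to0$ almost surely. By invariance, for every $r>0$ the guess fails with probability at most
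$$\mu(r_n>r)+\zeta(y\text{ is within }r\text{ of another atom of }\xi).$$
This bound does not depend on $j$, and it tends to $0$ as $n\to\infty$ and then $r\to0$. Fano's inequality proves the claim.

Let $h$ be the entropy of the stationary process $(\xi_j,x_j)$. Its past determines $x_{<0}$. The chain rule and stationarity therefore give
$$
\begin{aligned}
nh&\le\mathbb H(\xi_0,x_0,\dots,\xi_{n-1},x_{n-1}\mid x_{<0})\\
&\le\mathbb H(\mathcal Z_n)+\sum_{j=0}^{n-1}\Big[\mathbb H(\xi_j\mid x_{<j},\mathcal Z_n)+\mathbb H(x_j\mid x_{<j},\xi_j)\Big]\\
&\le\mathbb H(\mathcal Z_n)+n\delta_n+n\,\mathbb H(x_0\mid x_{<0},\xi_0).
\end{aligned}
$$
Divide by $n$ and let $n\to\infty$. Then let $\xi$ run through an increasing sequence of such partitions with diameters tending to $0$. ∎

**Proposition 3.2.** *Let $\tau$ be Hölder, let $\mu$ be ergodic, and put $a=\mu(\tau)$.*

*(i) Every $F$-invariant $\zeta$ with $\pi_*\zeta=\mu$ satisfies $h_\zeta(F)\le h_\mu(\sigma)+H(a)$. If equality holds, there are continuous maps $u^\pm\colon\Sigma\to\mathbb R^k$ and measurable families $\zeta^\pm$ of measures on $Y$ such that, almost surely,*
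$$\zeta_x=\rho_{u^-(x)}\,\zeta^-(x_{<0})=\rho_{u^+(x)}\,\zeta^+(x_{>0}). \tag{3}$$

*(ii) If $\nu$ is $\rho$-invariant, then $h_{\mu\times\nu}(F)=h_\mu(\sigma)+h_\nu(\rho_a)$.*

*Proof.* By Sinai's lemma [Bow75, Lemma 1.6], $\tau=\tau^-+u^-\circ\sigma-u^-$, where $u^-$ is continuous and $\tau^-$ depends only on $x_{\le0}$. The conjugacy $(x,y)\mapsto(x,\rho_{-u^-(x)}y)$ replaces $\tau$ by $\tau^-$ and fixes the products in (ii). So we may assume $\tau=\tau^-$. Fix $\gamma>0$ and take $\epsilon$ from Lemma 2.2 with $K=\max|\tau|$.

(i) Minimal $(n,\epsilon/2)$-spanning sets for $\rho_a$ give partitions $\mathcal B_n$ as in Lemma 2.2 for the path $t_j=ja$, with $\limsup\frac1n\log\#\mathcal B_n\le H(a)$. Apply (2) to the resulting fine sequence and let $\gamma\to0$. We get
$$h_\zeta(F)\le\mathbb H(x_0\mid x_{<0},y)+H(a)\le\mathbb H(x_0\mid x_{<0})+H(a)=h_\mu(\sigma)+H(a).$$

If equality holds, then $x_0$ and $y$ are independent given $x_{<0}$. By invariance, $x_j$ and $y_j$ are independent given $x_{<j}$. For $j\ge0$, the points $y_j$ and $y$ determine each other once $x_{<j}$ is known. Hence the law of $y$ given $x_{<j+1}$ equals its law given $x_{<j}$. By martingale convergence, $\zeta_x$ depends only on $x_{<0}$.

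Undoing the conjugacy gives the first formula in (3). The second follows by applying the same argument to $F^{-1}$, with the coordinates of $\Sigma$ reversed, since $H(-a)=H(a)$.

(ii) Let $\xi$ be a finite partition of $Y$ of diameter at most $\epsilon$. Lemma 2.2, applied to $\bigvee_{j<n}\rho_{ja}^{-1}\xi$, and (2) give
$$h_{\mu\times\nu}(F)\le h_\mu(\sigma)+h_\nu(\rho_a)+\gamma .$$

Conversely, for almost every $x$ the lemma applies to $\mathcal B_n^x=\bigvee_{j<n}\rho_{\tau_j(x)}^{-1}\xi$. Using the resulting $a$-fine sequence in (2) over a one-point base, we find
$$h_\nu(\rho_a)\le\liminf\tfrac1n\mathbb H_\nu(\mathcal B_n^x)+\gamma .$$
Moreover,
$$\mathbb H_{\mu\times\nu}(\xi_0,x_0,\dots,\xi_{n-1},x_{n-1})\ge\mathbb H_\mu(x_0,\dots,x_{n-1})+\int\mathbb H_\nu(\mathcal B_n^x)\,d\mu(x).$$
Fatou's lemma yields $h_{\mu\times\nu}(F)\ge h_\mu(\sigma)+h_\nu(\rho_a)-\gamma$. Let $\gamma\to0$. ∎

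## 4. Classification of the base projections

We use the following facts from [Bow75, Chapter 1]. A Hölder potential on $\Sigma$ has a unique equilibrium state, which is an ergodic Gibbs measure of full support. Two Hölder potentials have the same equilibrium state only if their difference is cohomologous to a constant. We write $P$ for topological pressure.

*Proof of Theorem 1.4(a) and (b).* The Lyapunov exponents of $m$ transverse to the orbits are linear forms $\chi_1,\dots,\chi_{\dim Y-k}$ on $\mathbb R^k$, listed with multiplicity [KKR11, Proposition 2.1]. Pesin's entropy formula gives
$$H(t)=h_m(\rho_t)=\sum_i\max\{\chi_i(t),0\}.$$
Since $H$ is even and nonzero, it is a seminorm that vanishes only on a proper subspace.

The kernels of the nonzero $\chi_i$ divide $\mathbb R^k$ into chambers. By Schläfli's count for central hyperplane arrangements, their number obeys the bound in (1). To each chamber associate the sum $\ell$ of the $\chi_i$ that are positive on it. Then $\ell\le H$, with equality on the closed chamber. So each $\ell$ is nonzero, $H=\max_\ell\ell$, and
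$$\mathcal E(\mu)=\max_\ell\Big(h_\mu(\sigma)+\int\ell\circ\tau\,d\mu\Big).$$
Thus $\max\mathcal E=h_*:=\max_\ell P(\ell\circ\tau)$. The set $\mathcal P$ consists of the equilibrium states $\mu_\ell$ of those $\ell\circ\tau$ whose pressure is $h_*$.

Suppose that $\mu_\ell\in\mathcal P$ and $H(\mu_\ell(\tau))=0$. Then $h_{\mu_\ell}(\sigma)=h_*\ge h_{\rm top}(\sigma)$, so $\mu_\ell$ is also the equilibrium state of $0$. Hence $\ell\circ\tau$ is cohomologous to a constant, contrary to (S3). This proves (a).

By Proposition 3.2, every ergodic $\zeta$ satisfies
$$h_\zeta(F)\le\mathcal E(\pi_*\zeta)\le h_*, \tag{4}$$
while the products in (b) have entropy $h_*$. Since $m\in\mathcal N(\mu)$, such products exist. Therefore $h_{\rm top}(F)=h_*$, and (b) follows. ∎

## 5. Rigidity of the lifts

*Proof of Theorem 1.4(c).* For an ergodic MME $\zeta$, both inequalities in (4) are equalities. So $\mu=\pi_*\zeta$ belongs to $\mathcal P$, and (3) holds.

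Given $x,x'$ with $x_0=x'_0$, let $z$ be the sequence with the past of $x$ and the future of $x'$. The Gibbs property gives
$$\mu[z_{-n}\dots z_n]\asymp\mu[z_{-n}\dots z_0]\,\mu[z_0\dots z_n]$$
with uniform constants. Hence the law of $z$ under $\mu\times\mu$ is absolutely continuous with respect to $\mu$. For almost every such pair, (3) therefore holds at $x$, $x'$ and $z$, and
$$\zeta_x=\rho_{u^-(x)-u^-(z)}\,\zeta_z=\rho_{u^-(x)-u^-(z)+u^+(z)-u^+(x')}\,\zeta_{x'} .$$
Using Fubini's theorem, fix one typical $x'$ for each symbol. This gives measures $\nu_i$, indexed by the symbols, and a continuous map $w\colon\Sigma\to\mathbb R^k$ with $\zeta_x=\rho_{w(x)}\nu_{x_0}$ almost surely.

Invariance of $\zeta$ means that $\zeta_{\sigma x}=\rho_{\tau(x)}\zeta_x$ almost surely. So $\nu_i$ and $\nu_j$ lie in the same $\rho$-orbit whenever $ij$ is an allowed word. Since $\Sigma$ is irreducible, we may add a function of $x_0$ to $w$ and obtain
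$$\zeta_x=\rho_{w(x)}\nu_*\quad\text{almost surely,}$$
for a single measure $\nu_*$.

Let $\Lambda=\{t:\rho_t\nu_*=\nu_*\}$. This is a closed subgroup, and $R_t\zeta=\zeta$ for $t\in\Lambda$. The continuous function $\tau+w-w\circ\sigma$ takes values in $\Lambda$ almost everywhere, hence everywhere. If $D\perp\Lambda$, then $D\cdot\tau$ is a coboundary, so $D=0$ by (S3). Thus $\Lambda$ spans $\mathbb R^k$ and is cocompact.

The measure $\nu=\int_{\mathbb R^k/\Lambda}\rho_t\nu_*\,dt$ is $\rho$-invariant, and $\int_{\mathbb R^k/\Lambda} R_t\zeta\,dt=\mu\times\nu$. As an average of ergodic MMEs, this product is an MME. Proposition 3.2(ii) now gives $\nu\in\mathcal N(\mu)$. ∎

*Proof of Theorem 1.1.* An MME exists by Theorem 1.4(b), and almost all its ergodic components are MMEs. Let $\zeta$ be any ergodic MME, and take $\mu,\nu,\Lambda$ from Theorem 1.4(c). Since $H(\mu(\tau))>0$, condition (U) gives $\nu=m$. Hence almost every $\zeta_x$ is $\Lambda$-invariant and satisfies
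$$\int_{\mathbb R^k/\Lambda}\rho_t\zeta_x\,dt=m .$$
Because $\Lambda$ spans $\mathbb R^k$, it contains some $s$ with $H(s)>0$. Being the unique MME of $\rho_s$, the measure $m$ is ergodic for $\rho_s$. The measures $\rho_t\zeta_x$ are $\rho_s$-invariant, so almost all of them equal $m$. Therefore $\zeta_x=m$ and $\zeta=\mu\times m$. Theorem 1.4(a) gives the remaining assertions. ∎

## 6. Homogeneous actions and the counterexample

### 6.1. Homogeneous actions

*Proof of Corollary 1.3.* Let $\rho_s$ be translation by $g$, with $H(s)>0$. In a right-invariant frame its derivative is the constant matrix $\operatorname{Ad}g$. So all invariant measures have the same exponents. The unstable and stable leaves are the orbits of the horospherical subgroups $G^+$ and $G^-$ of $g$.

Any MME $\nu$ of $\rho_s$ has the same entropy and exponents as $m$, so it satisfies Pesin's formula. By [LY85, Theorem A and Corollary 6.1.4], its conditional measures on unstable leaves are absolutely continuous, with densities given by products of ratios of unstable Jacobians. These Jacobians are constant, so $\nu$ is $G^+$-invariant. Using $g^{-1}$, it is also $G^-$-invariant.

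By (Acc), the Lie subgroup generated by $G^+$ and $G^-$ acts transitively. It therefore preserves only one probability measure, and $\nu=m$. ∎

### 6.2. The flow and its accessibility

Let $Q=\Gamma\backslash\mathrm{PSL}_2(\mathbb R)$ be the unit tangent bundle of a closed hyperbolic surface, with Liouville probability measure $dq$. Let $g_t$ be the geodesic flow and $n_r$ the unstable horocycle flow, with generators $A$ and $U$. Then
$$g_tn_r=n_{e^tr}g_t,\qquad [A,U]=-U,\qquad h_{\rm top}(g_1)=h_{dq}(g_1)=1 .$$
Put $\mathbb T=\mathbb R/2\pi\mathbb Z$, $Y=Q\times\mathbb T$, $\Theta=\partial_\theta$ and $m=dq\,d\theta/2\pi$. For functions $b,\psi\in C^\infty(Q)$ chosen below, let $\rho_t$ be the flow of
$$V=A+\alpha U+\omega\Theta,\qquad \alpha=\epsilon\psi\cos\theta,\qquad\omega=\eta b-\epsilon(U\psi)\sin\theta .$$
The field $V$ never vanishes. It preserves $m$ because $U\alpha+\Theta\omega=0$.

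We use two results on partially hyperbolic diffeomorphisms. Accessibility is $C^1$-open when the center is two-dimensional [AV20]. A $C^2$, volume-preserving, center bunched, accessible diffeomorphism is ergodic [BW10].

**Lemma 6.1.** *There is $b$ such that, for every $\eta>0$ and all sufficiently small $\epsilon$ (depending on $\eta$ and $\psi$), the measure $m$ is ergodic and every $\rho_t$ with $t\neq0$ is partially hyperbolic and accessible.*

*Proof.* First let $\epsilon=0$. Then $\rho$ is a circle extension of the geodesic flow. The map $\rho_1$ is partially hyperbolic, and its center is spanned by the invariant fields $V$ and $\Theta$. In particular it is center bunched, which is a $C^1$-open condition. The maps $\rho_t$ with $t\ne0$ share their strong foliations. By the two results above, it suffices to prove accessibility for $\epsilon=0$.

A stable arc from $q$ to $q'$ in $Q$ lifts to a stable arc in $Y$ along which $\theta$ changes by
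$$\eta\int_0^{\infty}\big(b(g_tq)-b(g_tq')\big)\,dt .$$
For an unstable arc, replace $\infty$ by $-\infty$.

In the hyperbolic plane, take endpoints $e_1,e_2,e_3$ of lifts of three distinct unoriented closed geodesics. Take mutually tangent horocycles centered at these points. Let $v_{ij}$ be the unit vector at the tangency point of horocycles $i$ and $j$, directed from $e_i$ to $e_j$. Then
$$v_{12},\ v_{32},\ v_{31},\ v_{21},\ v_{23},\ v_{13},\ v_{12}$$
is a loop whose legs are alternately stable and unstable.

The points $e_i$ lie in distinct $\Gamma$-orbits. In $Q$, the six geodesic orbits are therefore distinct. They are not closed, and they accumulate only on closed orbits. So we can choose $b\ge0$ positive at $v_{12}$ and zero on the other five orbits. The lifted loop changes $\theta$ by $\eta\Delta$, where
$$\Delta=\int_{\mathbb R}b(g_tv_{12})\,dt>0 .$$

Move the loop by isometries so that it starts at an arbitrary $q\in Q$. This defines a continuous function $\Delta(q)$. Each vertex is a fixed right translate of $q$, so $\int\Delta\,dq=0$. Since $Q$ is connected, $\Delta(Q)$ contains an interval.

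The map $g_1$ is accessible, because the two horocycle groups generate $\mathrm{PSL}_2(\mathbb R)$. Hence the rotations of $\mathbb T$ permute the accessibility classes of $\rho_1$ transitively. The common stabilizer of these classes contains the interval $\eta\Delta(Q)$, so it is all of $\mathbb T$. There is thus only one class. ∎

### 6.3. A positive center exponent

The plane field spanned by $U$ and $\Theta$ is invariant. Computing $[V,U]$ and $[V,\Theta]$ shows that a vector $uU+c\Theta$ evolves by
$$\dot u=(1+U\alpha)u+(\Theta\alpha)c,\qquad\dot c=(U\omega)u+(\Theta\omega)c . \tag{5}$$
Take $\eta$ and $\epsilon$ so small that $U\alpha,\Theta\alpha,U\omega,\Theta\omega$ are bounded by $1/10$. Then the cone $\{|u|>|c|\}$ is forward invariant, and $|u|$ grows exponentially inside it.

The slope $p=u/c$ satisfies
$$\dot p=p+N(y,p),\qquad N(y,p)=\Theta\alpha+(U\alpha-\Theta\omega)p-(U\omega)p^2 .$$
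For $|p|\le1$, both $|N|$ and $|\partial_pN|$ are at most $2/5$. By the contraction principle, the equation
$$p(y)=-\int_0^\infty e^{-t}N\big(\rho_ty,p(\rho_ty)\big)\,dt \tag{6}$$
has a unique continuous solution $p\colon Y\to[-1,1]$. The same contraction along a single orbit shows that $p(y)$ is the only initial slope that remains in $[-1,1]$ for all $t\ge0$.

Thus $E=\mathbb R(pU+\Theta)$ is an invariant line field. Along it, $\dot c=\kappa c$ with the continuous function
$$\kappa=p\,U\omega+\Theta\omega .$$

**Lemma 6.2.** *Choose $\psi$ with $U\psi=1$ along some closed orbit of $g_t$. Then $\int\kappa\,dm>0$ for all sufficiently small $\eta,\epsilon>0$.*

Such a function $\psi$ exists because $U$ is nowhere tangent to the orbit.

*Proof.* All error terms below are uniform for small $\eta$. Equation (6) gives $\|p\|_\infty\le\|\Theta\alpha\|_\infty+\frac25\|p\|_\infty$, so $p=O(\epsilon)$. Consequently
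$$p-Vp=\epsilon\psi\sin\theta+O(\epsilon^2),\qquad p=\epsilon\int_0^\infty e^{-t}(\psi\sin\theta)\circ\rho_t\,dt+O(\epsilon^2). \tag{7}$$
Since $\int\Theta\omega\,dm=0$,
$$\int\kappa\,dm=\eta\int p\,Ub\,dm-\epsilon\int p\,(U^2\psi)\sin\theta\,dm . \tag{8}$$

To estimate the first term, put $\phi=\int_0^\infty e^{-t}(Ub)\circ g_{-t}\,dt$. It can be differentiated under the integral sign along $A$, $U$ and $V$, and $\phi+A\phi=Ub$. Hence $Ub=\phi+V\phi+O(\epsilon)$. Integration by parts along the flow and (7) give
$$\int p\,Ub\,dm=\int\phi\,(p-Vp)\,dm+O(\epsilon^2)=O(\epsilon^2),$$
because $\phi\psi$ does not depend on $\theta$.

For the second term, use $U(\psi\circ g_t)=e^t(U\psi)\circ g_t$ to write
$$C(t):=\int_Q\big((U\psi)\circ g_t\big)\,U\psi\,dq=-e^{-t}\int_Q(\psi\circ g_t)\,U^2\psi\,dq .$$
As $(\eta,\epsilon)\to(0,0)$, the map $\rho_t$ tends to $g_t\times\mathrm{id}$ for each $t$. By (7), (8) and dominated convergence,
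$$\epsilon^{-2}\int\kappa\,dm\longrightarrow\frac12\int_0^\infty C(t)\,dt .$$

Since $C(t)=O(e^{-t})$,
$$\Big\|\int_0^T(U\psi)\circ g_t\,dt\Big\|_{L^2}^2=2T\int_0^\infty C(t)\,dt+O(1).$$
The limit is therefore nonnegative. If it were zero, these ergodic integrals would be bounded in $L^2$, so $U\psi$ would be an $L^2$ coboundary.

By Livšic's regularity theorem [Liv72], a smooth function that is a measurable coboundary for a volume-preserving Anosov flow is a continuous coboundary. It then has integral zero over every closed orbit, contrary to the choice of $\psi$. ∎

### 6.4. A second measure of maximal entropy

**Lemma 6.3.** *We have $h_{\rm top}(\rho_1)=h_m(\rho_1)=1$. There is also a $\rho$-invariant probability measure $\nu$ with $h_\nu(\rho_1)=1$ and $\int\kappa\,d\nu\le0$.*

*Proof.* We first conjugate $\rho$ to a skew product over $g_t$. Since $(n_r)_*A=A-rU$, the orbit of $y=(n_rq,\theta)$ is $(n_{r(t)}g_tq,\theta(t))$, where
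$$\dot r=r+\alpha,\qquad\dot\theta=\omega . \tag{9}$$
The function $r(t)$ is bounded for $t\ge0$ exactly when
$$r=\bar r(y):=-\int_0^\infty e^{-t}\alpha(\rho_ty)\,dt ,$$
and in that case $r(t)=\bar r(\rho_ty)$.

For each $(q,\theta)$, the equation $r=\bar r(n_rq,\theta)$ has a solution, because $\bar r$ is bounded and continuous. Now compare two solutions of (9) over the same $q$, with $\theta$ lifted to $\mathbb R$. By the mean value theorem, their difference obeys a linear system with the same coefficient bounds as (5). If both have bounded $r(t)$, the difference cannot enter the cone, so $|r-r'|\le|\theta-\theta'|$. Hence the solution $r=r_q(\theta)$ is unique and is 1-Lipschitz in $\theta$.

It follows that the continuous map
$$\Psi(q',\theta)=(n_{-\bar r(q',\theta)}q',\theta)$$
is a homeomorphism of $Y$, with inverse $(q,\theta)\mapsto(n_{r_q(\theta)}q,\theta)$. Moreover,
$$\Psi\rho_t\Psi^{-1}(q,\theta)=(g_tq,\Phi_{q,t}(\theta)),$$
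where the $\Phi_{q,t}$ are orientation-preserving Lipschitz homeomorphisms of the circle.

A sequence of circle homeomorphisms has $(n,\delta)$-spanning sets of size $O(n/\delta)$, so the fibers have zero topological entropy. By the relative variational principle [LW77], every invariant measure has the same entropy as its projection to $Q$. In particular, $h_{\rm top}(\rho_1)=1$.

The system (5) has trace $1$, so the positive exponents of $m$ sum to at least $1$. Pesin's formula then gives $h_m(\rho_1)=1$.

Wherever $r_q$ is differentiable, the tangent vector $r_q'U+\Theta$ never enters the cone, so it lies in $E$. Thus, for almost every $\theta$,
$$\log\Phi_{q,T}'(\theta)=\int_0^T\kappa\big(\rho_t\Psi^{-1}(q,\theta)\big)\,dt .$$
The derivative $\Phi'_{q,T}$ has mean $1$ on the circle. By Jensen's inequality, its logarithm has mean at most $0$. Therefore the measures
$$\nu_T=\frac1T\int_0^T(\rho_t\Psi^{-1})_*m\,dt$$
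satisfy $\int\kappa\,d\nu_T\le0$, and each $\Psi_*\nu_T$ projects to $dq$. Any weak limit point $\nu$ as $T\to\infty$ is invariant and keeps both properties. In particular, its entropy is $1$. ∎

*Proof of Theorem 1.2.* Choose $b$ and $\psi$ as above, then $\eta>0$ small, and then $\epsilon>0$ small. By Lemmas 6.1 and 6.3, the flow satisfies (S2) and (Acc), with $H(t)=|t|$. By Lemma 6.2, the measure $\nu$ of Lemma 6.3 differs from $m$. It is an MME of every $\rho_t$, since $h_\nu(\rho_t)=|t|$.

Let $f$ and $\tau$ satisfy (S1) and (S3), and take $\mu\in\mathcal P$. By Theorem 1.4(b), $\mu\times\nu$ is an MME of $F$, and so are almost all its ergodic components. If these all had the form $\mu'\times m$, the $Y$-marginal of $\mu\times\nu$ would be $m$. This contradicts $\nu\ne m$. ∎
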